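\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\im}{\mathsf{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[A short proof of the Fourier-Fej\'er central limit theorem]{A short proof of the central limit theorem for Fourier-Fej\'er covariance estimation in the presence of jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the stable central limit theorem of Cuchiero and Teichmann~\cite{CT:15} for the jump robust Fourier-Fej\'er estimator of the instantaneous covariance. One application of It\^o's formula compares each increment with a Gaussian law, and one telescoping sum identifies the limit. A single deterministic property of the Fej\'er weights removes the drift, the leverage effect and the jumps of the covariance, and also makes the convergence stable.

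No limit theorem for triangular arrays or power variations is used. The symmetry and smoothness conditions on the test function turn out to be unnecessary. We also correct the statement at the two endpoints of the observation interval.
\end{abstract}

\maketitle

\section{Introduction}

The instantaneous covariance $X$ of a log-price process $Y$ is the same under the statistical measure and under every equivalent pricing measure. Estimates of its path from time series can therefore be used in model calibration. To attach confidence regions to them one needs a central limit theorem, and since the asymptotic variance is random, the convergence has to be stable in law.

\subsection{The Fourier-Fej\'er Estimator}

Building on the Fourier method of Malliavin and Mancino~\cite{MM:09}, Cuchiero and Teichmann~\cite{CT:15} apply a function $g$, chosen to damp jumps, to the normalized increments of $Y$ on a grid of mesh $1/n$ in $[0,T]$. They then take the Fej\'er mean of order $N$ of the resulting values. Their main result on this estimator, \cite[Theorem 3.11]{CT:15}, is a stable central limit theorem with rate $\sqrt{nT/N}$ and variance constant $2/3$. The present article gives a simpler proof of that theorem. The other results of~\cite{CT:15} are neither used nor reproved.

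\subsection{Program of the Article and Related Literature}

The proof in~\cite{CT:15} replaces each increment by a Brownian increment with frozen covariance. The error is controlled by~\cite[Lemmas 5.3 and 5.4]{BNGJPS:06} and by the expansion in~\cite[Section 5.3.3]{JP:12}, which needs $g$ to be even and piecewise smooth. The bias is treated by approximation theory for Fej\'er means. The limit comes from Jacod's theorem on stable convergence~\cite[Theorem IX.7.28]{JS:03}, whose orthogonality conditions have to be verified.

Our proof needs none of these results, for two reasons. First, we compare conditional laws instead of random variables, so that all derivatives fall on a Gaussian density and none on $g$. Second, the Fej\'er weights concentrate at a single time, so that the Cauchy-Schwarz inequality suffices where~\cite{CT:15} uses exact cancellations. Beyond elementary analysis, we use only It\^o's formula, the Burkholder-Davis-Gundy and Kunita-Watanabe inequalities and L\'evy's continuity theorem.

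The related literature concerns (i) \emph{spot estimators} and (ii) \emph{the tools of the proof}.

As to (i), local realized variances are studied in~\cite[Section 13.3]{JP:12}, where the shrinking window is also the source of stability. Mancini, Mattiussi and Ren\`o~\cite{MMR:15} treat delta sequences, including the Fej\'er kernel, and Mancino and Recchioni~\cite{MR:15} treat the Malliavin-Mancino estimator. Figueroa-L\'opez and Li~\cite{FL:16} and Boniece, Figueroa-L\'opez and Zhou~\cite{BFZ:25} analyze kernel estimators, also at the rate-optimal bandwidth, which is not considered here. These results concern quadratic or truncated quadratic functions of the increments. Jacod, Li and Liao~\cite{JLL:21} couple spot estimators with functions of Brownian increments. For the Fej\'er kernel and general $g$ we know of no earlier proof other than that of~\cite{CT:15}.

As to (ii), applying It\^o's formula to a Gaussian expectation with a moving variance parameter is a device from option pricing; see Al\`os~\cite{A:12}. Our Lemma~\ref{lem:step} adapts it to a single increment. Related small-time bounds in total variation for Markov diffusions are obtained by other means in~\cite{BPP:21}. Telescoping a compensated complex exponential is a classical way to prove martingale central limit theorems (compare Brown~\cite{B:71}), and testing against bounded martingales goes back to the theory in~\cite[Section IX.7]{JS:03}. From~\cite{CT:15} we keep the kernel form of the estimator, the computation of $2/3$ by Parseval's identity and the removal of the price jumps. Our contribution is to combine these ideas so that the stochastic error terms and the stability all reduce to Lemma~\ref{lem:weights}~(ii).

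Section~\ref{sec:setting} fixes the assumptions and outlines the method, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:lemmas} contains the two lemmas, from which the theorem is deduced in Section~\ref{sec:proof}.

\section{Setting and Overview of the Method}\label{sec:setting}

\subsection{Setting and Assumptions}

Fix $T>0$ and a filtered probability space $(\Omega,\F,(\F_s)_{0\le s\le T},\PP)$. After augmentation we may assume the usual conditions. We write $S_d$ for the symmetric $d\times d$ matrices and $S_d^{++}$ for the positive definite ones. The log-price $Y$ is a $d$-dimensional It\^o semimartingale, observed at the times $t_m=m/n$, $0\le m\le\lfloor nT\rfloor$. For a process or function $H$ we put $\Delta_m^nH=H_{t_m}-H_{t_{m-1}}$. Sums over $m$ run from $1$ to $\lfloor nT\rfloor$.

The diffusion part of $Y$, relative to some truncation function, is
\begin{equation}\label{eq:D}
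D_s=Y_0+\int_0^s b_r\,dr+\int_0^s\sqrt{X_{r-}}\,dZ_r,
\end{equation}
where $Z$ is a $d$-dimensional Brownian motion.

\begin{assumption*}[A]
The drift $b$ is predictable and locally bounded. The processes $X$ and $X_-$ take values in $S_d^{++}$, and
\[
X=x_0+M+A,\qquad M=\sum_j\int_0^{\cdot}Q^j_r\,dB_{r,j}.
\]
Here $B$ is a finite-dimensional Brownian motion, arbitrarily correlated with $Z$, the $Q^j$ are predictable, locally bounded and $S_d$-valued, and $A$ is adapted, c\`adl\`ag and of finite variation with $A_0=0$.
\end{assumption*}

The variation process of $A$ is denoted by $|A|$. The jumps of $Y$ are tied to the test function $g:\R^d\to S_d$ by the following hypothesis of~\cite{CT:15}.

\begin{assumption*}[$L(\eta)$]
There are stopping times $\tau_p\uparrow\infty$ and processes $Y(p)$ and $D(p)$, equal to $Y$ and $D$ before $\tau_p$, such that for every $p$
\[
\max_m\E\left[\left\|g(\sqrt n\Delta_m^nY(p))-g(\sqrt n\Delta_m^nD(p))\right\|\right]=o(n^{-\eta}).
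\]
\end{assumption*}

For $\delta\in(0,1]$, a function $\psi$ on $[0,T]$ is called \emph{$\delta$-H\"older at $t$} if there is a constant $C$ with $\|\psi(s)-\psi(t)\|\le C|s-t|^\delta$ for all $s\in[0,T]$. For the paths of a process, $C$ may depend on $\omega$ in any way.

\subsection{Overview of the Method}

The normalized estimator is a weighted sum $\sum_mc_mg(\sqrt n\Delta_m^nY)$ with deterministic weights $c_m$. We proceed as follows.
\begin{enumerate}
\item[(1)] We show that $\sum_mc_m\sqrt{\Delta_m^nG}\to0$ for every nondecreasing function $G$ on $[0,T]$, continuous or not.
\item[(2)] We show that conditional expectations of functions of $\sqrt n\Delta_m^nD$ differ from their Gaussian values by $O(\sqrt{\Delta_m^nG})$ in $L^1$, for one such $G$.
\item[(3)] We telescope the characteristic function, tested against a bounded random variable $W$. The additional error caused by $W$ is again of the form~(1), now with the function $s\mapsto\E[\E[W|\F_s]^2]$.
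\end{enumerate}

\section{Main Results}\label{sec:main}

For a Borel function $f$ of at most polynomial growth, let $\rho_f(x)=\E[f(U)]$ with $U\sim\mathcal N(0,x)$. The Fourier-Fej\'er estimator of $\rho_g(X_t)$ is
\begin{equation}\label{eq:estimator}
\widehat{\rho_g(X)}^{n,N}_t=\frac1T\sum_{k=-N}^N\left(1-\frac{|k|}N\right)e^{\im\frac{2\pi}Tkt}\,
\frac1n\sum_me^{-\im\frac{2\pi}Tkt_{m-1}}g(\sqrt n\Delta_m^nY).
\end{equation}
Recall that $U_n$ converges \emph{stably in law} to a variable $U$ on an extension of the probability space if $\E[Wf(U_n)]\to\E[Wf(U)]$ for all bounded continuous $f$ and all bounded $\F$-measurable $W$.

\begin{theorem}\label{th:clt}
Let $\delta\in(0,1]$ and $1<\gamma<2\delta+1$, and let $n,N\to\infty$ with $n/N^\gamma\to K\in(0,\infty)$. Let $g:\R^d\to S_d$ be a Borel function of at most polynomial growth. Suppose that $(A)$ holds, and that $(L(\eta))$ holds for some $\eta\ge\frac{\gamma-1}{2\gamma}$.
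\begin{enumerate}
\item If $t\in(0,T)$ and $X$ is almost surely $\delta$-H\"older at $t$, then
\begin{equation}\label{eq:error}
\sqrt{\frac{nT}N}\left(\widehat{\rho_g(X)}^{n,N}_t-\rho_g(X_t)\right)
\end{equation}
converges stably in law to a variable $\Gamma_t$ which, given $\F$, is centered Gaussian with covariance
\[
V_t^{iji'j'}=\frac23\left(\rho_{g_{ij}g_{i'j'}}(X_t)-\rho_{g_{ij}}(X_t)\rho_{g_{i'j'}}(X_t)\right).
\]
\item If $t\in\{0,T\}$ and $X$ is almost surely $\delta$-H\"older at $0$ and at $T$, then the same holds with centering $\frac12(\rho_g(X_0)+\rho_g(X_T))$ and covariance $\frac12(V_0+V_T)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:comparison}
\begin{enumerate}
\item The hypotheses of~\cite[Theorem 3.11]{CT:15} imply ours. Their assumptions $(H1)$ and $(L(\eta))$ give $(A)$ and our $(L(\eta))$: take for $D$ their process $D^Y(\chi')$, whose drift is c\`agl\`ad, and for $A$ the drift of $X$ plus the sum of its jumps. Each of their conditions $(K)$ and $(K')$ implies polynomial growth of $g$. Finally, they assume that $X$ has finitely many jumps, has no fixed time of discontinuity and is $\delta$-H\"older between jumps, where $\delta\in(0,1]$ as in~\cite[Lemma 5.1]{CT:15}. For a given $t\in[0,T]$, almost every path is then bounded and $\delta$-H\"older near $t$, hence $\delta$-H\"older at $t$.
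\item In~\cite{CT:15} the conclusion of part (i) is asserted for all $t\in[0,T]$. At the endpoints this fails in general, because~\eqref{eq:estimator} is $T$-periodic. For example, if $d=1$, $X_s=1+s$, $Y=\int\sqrt X\,dZ$ and $g(y)=y^2$, then by part (ii) the estimator tends to $1+T/2$ at both ends. More generally, part (ii) shows that the original assertion holds at an endpoint exactly when $\rho_g(X_0)=\rho_g(X_T)$ and $V_0=V_T$ almost surely.
\item The upper bound on $\gamma$ is used only in the bias estimate~\eqref{eq:bias}. If $X$ is constant in time, that estimate is not needed and every $\gamma>1$ is allowed.
\end{enumerate}
\end{remark}

As in~\cite[Corollary 3.12]{CT:15}, the result passes to $X_t$ itself.

\begin{corollary}
In the situation of Theorem~\ref{th:clt}~\textup{(i)}, let $O\subset S_d$ be an open set containing $\rho_g(S_d^{++})$, and let $\Psi:O\to S_d$ be differentiable with $\Psi\circ\rho_g=\mathrm{id}$. Extend $\Psi$ by $0$ outside $O$ and put $\widehat X_t^{n,N}=\Psi(\widehat{\rho_g(X)}^{n,N}_t)$. Then $\sqrt{nT/N}\,(\widehat X_t^{n,N}-X_t)$ converges stably in law to $(\nabla\rho_g(X_t))^{-1}\Gamma_t$.
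\end{corollary}

\begin{proof}
Since~\eqref{eq:error} is tight, the variable in question equals $\nabla\Psi(\rho_g(X_t))$ applied to~\eqref{eq:error}, up to a term tending to $0$ in probability. This linear map is $\F$-measurable, so it preserves stable convergence. By the chain rule it is the inverse of $\nabla\rho_g(X_t)$.
\end{proof}

\section{Estimates for the Fej\'er Weights and for a Single Increment}\label{sec:lemmas}

From now on $t\in[0,T]$ is fixed and $\delta,\gamma,n,N$ are as in Theorem~\ref{th:clt}. Constants $C$ do not depend on $n$, $N$ or $m$. We put $\kappa=nT/N$. This is of order $N^{\gamma-1}$, so we may assume $\kappa\ge1$.

\subsection{The Fej\'er Weights}

With $P_N(x)=N^{-1/2}\sum_{k=0}^{N-1}e^{\im kx}$, the Fej\'er kernel is
\[
F_N(x)=\sum_{k=-N}^N\left(1-\frac{|k|}N\right)e^{\im kx}=|P_N(x)|^2=\frac{\sin^2(Nx/2)}{N\sin^2(x/2)}.
\]
Put $w(s)=\frac1NF_N(\frac{2\pi}T(t-s))\in[0,1]$ and $c_m=\kappa^{-1/2}w(t_{m-1})$. Then
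\begin{equation}\label{eq:kernelform}
\sqrt\kappa\;\widehat{\rho_g(X)}^{n,N}_t=\sum_mc_m\,g(\sqrt n\Delta_m^nY).
\end{equation}
Let $\theta(s)$ be the distance from $s-t$ to $T\mathbb Z$, and let $\theta_m=\theta(t_{m-1})$. Since $|\sin(\frac\pi T(t-s))|\ge2\theta(s)/T$, we have
\begin{equation}\label{eq:decay}
0\le c_m\le\kappa^{-1/2}\qquad\text{and}\qquad c_m\le C\kappa^{-1/2}(1+N\theta_m)^{-2}.
\end{equation}
To treat both parts of the theorem at once, we write
\[
\overline\psi=\psi(t)\quad\text{if }t\in(0,T),\qquad\overline\psi=\tfrac12(\psi(0)+\psi(T))\quad\text{if }t\in\{0,T\}.
\]

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item Let $\psi:[0,T]\to\R$ be $\delta$-H\"older at $t$, and at both endpoints if $t\in\{0,T\}$. Then
\[
\sum_mc_m\psi(t_{m-1})-\sqrt\kappa\,\overline\psi\to0\qquad\text{and}\qquad\sum_mc_m^2\psi(t_{m-1})\to\frac23\,\overline\psi.
\]
\item For every nondecreasing $G:[0,T]\to\R$ we have $\sum_mc_m\sqrt{\Delta_m^nG}\to0$.
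\end{enumerate}
\end{lemma}

\begin{proof}
(i) Parseval's identity and the Cauchy-Schwarz inequality in $L^2[0,2\pi]$ give
\[
n\int_0^Tw=\kappa,\qquad n\int_0^Tw^2=\kappa\,\frac{2N^2+1}{3N^2},\qquad\int_0^T|w'|\le\frac2N\|P_N\|_2\|P_N'\|_2\le4\pi.
\]
Thus $w$ and $w^2$ are bounded by $1$ and have total variation at most $8\pi$. For every interval $I\subset[0,T]$ it follows that
\[
\sum_{m:\,t_{m-1}\in I}w(t_{m-1})^i=n\int_Iw^i+O(1),\qquad i=1,2.
\]
This proves (i) for constant $\psi$. If $t\in\{0,T\}$, then $w(s)=w(T-s)$, so it also proves (i) for $\psi$ constant on each half of $[0,T]$.

Subtracting such a function, we may assume $|\psi|\le C\theta^\delta$ and hence $\overline\psi=0$. Choose $\alpha$ with $\frac{\gamma-1}2<\alpha<\delta$, so that $\alpha<1$. For each integer $j\ge0$, at most $C\kappa$ indices $m$ satisfy $j\le N\theta_m<j+1$. By~\eqref{eq:decay},
\begin{equation}\label{eq:bias}
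\sum_mc_m|\psi(t_{m-1})|\le C\sum_mc_m\theta_m^\alpha\le C\sqrt\kappa\,N^{-\alpha}\sum_{j\ge0}(1+j)^{\alpha-2}\to0.
\end{equation}
As $c_m^2\le c_m$, both limits follow.

(ii) For small $\varepsilon>0$, the set $\{s\in[0,T]:0<\theta(s)<\varepsilon\}$ consists of two open intervals. Let $o_\varepsilon$ be the sum of the oscillations of $G$ on them. Since $G$ has one-sided limits, $o_\varepsilon\to0$ as $\varepsilon\to0$. Let $J$ be the set of those $m$ for which $[t_{m-1},t_m]$ lies in one of the two intervals. Then $\sum_{m\in J}\Delta_m^nG\le o_\varepsilon$.

If $n\ge2/\varepsilon$, all but at most two of the indices $m\notin J$ satisfy $\theta_m\ge\varepsilon/2$. Hence~\eqref{eq:decay} gives $\sum_{m\notin J}c_m^2\le2/\kappa+C\varepsilon^{-4}N^{-3}\to0$. By the Cauchy-Schwarz inequality and (i),
\[
\sum_mc_m\sqrt{\Delta_m^nG}\le\Big(o_\varepsilon\sum_mc_m^2\Big)^{1/2}+\Big((G(T)-G(0))\sum_{m\notin J}c_m^2\Big)^{1/2}\to\sqrt{\tfrac23o_\varepsilon}.
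\]
Now let $\varepsilon\to0$.
\end{proof}

\subsection{The Conditional Law of an Increment}

We work under the following bounded version of $(A)$, to which the theorem will be reduced by stopping.

\begin{assumption*}[SA]
Assumption $(A)$ holds, the processes $b$, $Q^j$ and $|A|$ are bounded, and $X$ takes values in a compact convex set $\mathcal K\subset S_d^{++}$.
\end{assumption*}

Put $\xi_m=\sqrt n\Delta_m^nD$ and $\E_{m-1}=\E[\,\cdot\,|\F_{t_{m-1}}]$. Under $(SA)$, the Burkholder-Davis-Gundy inequality yields, for every $q>0$,
\begin{equation}\label{eq:BDG}
\E\Big[\sup_{t_{m-1}\le s\le t_m}\|\sqrt n(D_s-D_{t_{m-1}})\|^q\Big]\le C_q.
\end{equation}

\begin{lemma}\label{lem:step}
Assume $(SA)$ and put $G(s)=s+\E[|A|_s^2]$. Let $f:\R^d\to\R$ be a Borel function with $|f(z)|\le(1+\|z\|)^q$. Then $\rho_f$ is Lipschitz on $\mathcal K$, and
\begin{equation}\label{eq:step}
\left\|\E_{m-1}[f(\xi_m)]-\rho_f(X_{t_{m-1}})\right\|_{L^1}\le C\sqrt{\Delta_m^nG},
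\end{equation}
where $C$ depends on $f$ only through $q$.
\end{lemma}

\begin{proof}
Let $\varphi_x$ be the density of $\mathcal N(0,x)$ and define
\[
u(r,z,x)=(f*\varphi_{rx})(z)=\int f(z+\sqrt r\,y)\varphi_x(y)\,dy.
\]
This function is smooth on $(0,\infty)\times\R^d\times S_d^{++}$ and solves $\partial_ru=\frac12\Tr(x\nabla_z^2u)$. Differentiating the Gaussian factor in the convolution gives
\[
\nabla_z^i\nabla_x^ju=(-1)^ir^{-i/2}\int f(z+\sqrt r\,y)\,\nabla_y^i\nabla_x^j\varphi_x(y)\,dy.
\]
The derivatives of $\varphi_x$ have Gaussian decay, uniformly in $x\in\mathcal K$. Therefore
\begin{equation}\label{eq:derivatives}
\|\nabla_z^i\nabla_x^ju(r,z,x)\|\le Cr^{-i/2}(1+\|z\|)^q,\qquad r\le1,\quad x\in\mathcal K,\quad i+j\le2.
\end{equation}
In particular $\rho_f=u(1,0,\cdot)$ is Lipschitz on $\mathcal K$.

Suppose first that $f$ is continuous. For $t_{m-1}\le s<t_m$ put
\[
r_s=n(t_m-s),\qquad z_s=\sqrt n(D_s-D_{t_{m-1}}),\qquad U_s=u(r_s,z_s,X_s).
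\]
Let $\Xi=\sup_s(1+\|z_s\|)^q$, so that $\E[\Xi^2]\le C$ by~\eqref{eq:BDG}. The process $U$ starts at $\rho_f(X_{t_{m-1}})$, is dominated by $C\Xi$, and tends to $f(\xi_m)$ as $s\uparrow t_m$.

Apply It\^o's formula to $U$. The terms $-n\,\partial_ru\,ds$ and $\frac n2\Tr(X_s\nabla_z^2u)\,ds$ cancel, because $u$ is evaluated at the current covariance. With $A^c$ the continuous part of $A$ and all derivatives taken at $(r_s,z_s,X_{s-})$, there remains
\begin{align*}
dU_s&=\sqrt n\,\nabla_zu\cdot\sqrt{X_{s-}}\,dZ_s+\nabla_xu\cdot dM_s\\
&\quad+\sqrt n\,\nabla_zu\cdot b_s\,ds+\nabla_z\nabla_xu\cdot d\langle z,M\rangle_s+\tfrac12\nabla_x^2u\cdot d\langle M,M\rangle_s\\
&\quad+\nabla_xu\cdot dA^c_s+\big(u(r_s,z_s,X_s)-u(r_s,z_s,X_{s-})\big).
\end{align*}
We estimate the three lines with~\eqref{eq:derivatives}. The first defines a square integrable martingale on each $[t_{m-1},s']$ with $s'<t_m$. In the second, the Kunita-Watanabe inequality bounds the densities of $\langle z,M\rangle$ and $\langle M,M\rangle$ by $C\sqrt n$ and $C$. This line is therefore at most
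\[
C\Xi\sqrt{n/r_s}\,ds=C\Xi\,(t_m-s)^{-1/2}\,ds
\]
in absolute value. The third is at most $C\Xi\,d|A|_s$, by the mean value theorem on the convex set $\mathcal K$.

Integrate, apply $\E_{m-1}$ and let $s'\uparrow t_m$. The left hand side of~\eqref{eq:step} is then bounded by
\[
C\,\E\big[\Xi\,(n^{-1/2}+\Delta_m^n|A|)\big]\le C\Big(\frac1n+\E\big[(\Delta_m^n|A|)^2\big]\Big)^{1/2}\le C\sqrt{\Delta_m^nG}.
\]

For Borel $f$, fix $n$ and $m$, and let $\nu$ be the sum of the law of $\xi_m$ and the measure $\E[\varphi_{X_{t_{m-1}}}(y)]\,dy$. The left hand side of~\eqref{eq:step} is continuous in $f\in L^1(\nu)$. Moreover, $f$ is an $L^1(\nu)$-limit of continuous functions, which after truncation obey the same bound $(1+\|z\|)^q$. So~\eqref{eq:step} extends to $f$.
\end{proof}

\section{Central Limit Theorem - Proof of Theorem~\ref{th:clt}}\label{sec:proof}

\begin{proof}
Fix $\lambda\in S_d$ and put $h=\Tr(\lambda g)$ and $v=\rho_{h^2}-\rho_h^2$. Then $\frac23v(X_s)=\sum\lambda_{ij}\lambda_{i'j'}V_s^{iji'j'}$. Let $\overline\rho$ and $\overline v$ denote $\overline\psi$ for the paths $\psi(s)=\rho_h(X_s)$ and $\psi(s)=v(X_s)$.

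\emph{First step: reductions.} On $\{\tau_p>T\}$, replacing $Y$ by $D$ changes~\eqref{eq:kernelform} by at most
\[
\sum_mc_m\left\|g(\sqrt n\Delta_m^nY(p))-g(\sqrt n\Delta_m^nD(p))\right\|.
\]
This tends to $0$ in $L^1$ by $(L(\eta))$, since $\sum_mc_m=O(\sqrt\kappa)=O(n^{\frac{\gamma-1}{2\gamma}})$. As $\PP[\tau_p\le T]\to0$, the change is negligible in probability. By L\'evy's continuity theorem, applied under probability measures with bounded density, it thus suffices to show that for every bounded real $\F$-measurable $W$
\begin{equation}\label{eq:goal}
\E\big[We^{\im R_n}\big]\to\E\big[We^{-\overline v/3}\big],\qquad\text{where }R_n=\sum_mc_mh(\xi_m)-\sqrt\kappa\,\overline\rho.
\end{equation}

We may also assume $(SA)$. Let $\mathcal K_l$ be the set of matrices in $S_d$ with spectrum in $[1/l,l]$, where $l$ is so large that $x_0\in\mathcal K_l$. Let $\sigma_l$ be the minimum of the $l$-th localizing time of $(b,Q)$ and the first time at which $|A|>l$ or $X\notin\mathcal K_l$. Each path of $X$ has compact closure in $S_d^{++}$, so $\PP[\sigma_l\le T]\to0$. Multiply $b$ and $Q$ by $1_{(0,\sigma_l]}$, and keep $A$ equal to $A_{\sigma_l-}$ from time $\sigma_l$ on, where $A_{0-}=0$. The new $X$, and the $D$ obtained from it by~\eqref{eq:D}, satisfy $(SA)$ and the H\"older hypothesis. They agree with the original processes on $\{\sigma_l>T\}$. Hence each side of~\eqref{eq:goal} changes by at most $2\|W\|_\infty\PP[\sigma_l\le T]$.

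\emph{Second step: a compensated exponential.} Put $\zeta_m=h(\xi_m)-\rho_h(X_{t_{m-1}})$ and $v_m=v(X_{t_{m-1}})$. The $v_m$ are uniformly bounded, and $\E[|\zeta_m|^3]\le C$ by~\eqref{eq:BDG}. Since
\[
\zeta_m^2-v_m=h(\xi_m)^2-\rho_{h^2}(X_{t_{m-1}})-2\rho_h(X_{t_{m-1}})\zeta_m,
\]
Lemma~\ref{lem:step}, applied to multiples of $h$ and $h^2$, gives
\begin{equation}\label{eq:moments}
\left\|\E_{m-1}[\zeta_m]\right\|_{L^1}+\left\|\E_{m-1}[\zeta_m^2-v_m]\right\|_{L^1}\le C\sqrt{\Delta_m^nG}.
\end{equation}
Define
\[
a_m=\im c_m\zeta_m+\tfrac12c_m^2v_m,\qquad\mathcal E_m=e^{a_1+\dots+a_m},\qquad\mathcal E_0=1.
\]
Then $|\mathcal E_m|\le C$, because $\sum_mc_m^2$ is bounded. The real part of $a_m$ is bounded, so Taylor's formula yields $|e^{a_m}-1|\le Cc_m(1+|\zeta_m|)$ and
\[
\left|e^{a_m}-1-\im c_m\zeta_m+\tfrac12c_m^2(\zeta_m^2-v_m)\right|\le Cc_m^3(1+|\zeta_m|^3).
\]
With~\eqref{eq:moments}, the differences $\Delta\mathcal E_m=\mathcal E_m-\mathcal E_{m-1}=\mathcal E_{m-1}(e^{a_m}-1)$ therefore satisfy
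\begin{equation}\label{eq:differences}
\|\Delta\mathcal E_m\|_{L^2}\le Cc_m,\qquad\left\|\E_{m-1}[\Delta\mathcal E_m]\right\|_{L^1}\le C\big(c_m^3+c_m\sqrt{\Delta_m^nG}\big).
\end{equation}

\emph{Third step: telescoping.} Let $W_s=\E[W|\F_s]$ and $H(s)=\E[W_s^2]$. The function $H$ is nondecreasing, and $\E[(\Delta_m^nW)^2]=\Delta_m^nH$. As $\Delta\mathcal E_m$ is $\F_{t_m}$-measurable,
\[
\E[W\Delta\mathcal E_m]=\E\big[W_{t_{m-1}}\E_{m-1}[\Delta\mathcal E_m]\big]+\E\big[\Delta_m^nW\,\Delta\mathcal E_m\big].
\]
Summing over $m$ and using~\eqref{eq:differences} and the Cauchy-Schwarz inequality, we obtain
\[
\left|\E[W\mathcal E_{\lfloor nT\rfloor}]-\E[W]\right|\le C\sum_m\left(c_m^3+c_m\sqrt{\Delta_m^nG}+c_m\sqrt{\Delta_m^nH}\right).
\]
The right hand side tends to $0$, by Lemma~\ref{lem:weights}~(ii) and because $\sum_mc_m^3\le C\kappa^{-1/2}$.

Finally, $\rho_h$ and $v$ are Lipschitz on $\mathcal K$. So Lemma~\ref{lem:weights}~(i) applies to almost every path of $\rho_h(X)$ and $v(X)$, and gives
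\[
\sum_mc_m\zeta_m-R_n\to0\qquad\text{and}\qquad\frac12\sum_mc_m^2v_m\to\frac{\overline v}3\qquad\text{a.s.}
\]
Hence $\mathcal E_{\lfloor nT\rfloor}-e^{\im R_n+\overline v/3}\to0$ almost surely and boundedly, and thus
\[
\E\big[We^{\im R_n+\overline v/3}\big]\to\E[W].
\]
Replacing $W$ by $We^{-\overline v/3}$ proves~\eqref{eq:goal}.
\end{proof}

\end{document}
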